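\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Ideal Fermi gases inside a bosonized SU($N$) mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-dimensional mixture of $N$ repulsive fermionic components is known to have the energy of a Bose gas when $N\to\infty$. We determine the spin-resolved structure of its ground state in the same limit. At every finite interaction strength, the atoms of any fixed set of components are distributed as independent ideal Fermi gases. The convergence holds for the full joint distribution, uniformly in the number of atoms per component. The proof rests on an explicit positive integral operator that commutes with the Hamiltonian.
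\end{abstract}

\tableofcontents

\section{Introduction}

The exclusion principle acts only between particles in the same internal state. Its weight in a many-body system can therefore be reduced by sharing the particles among more and more states. Two-electron fermions such as $^{173}$Yb make this possible in the laboratory: their collisions are SU($N$) symmetric, and both the number $N$ of populated nuclear-spin states and the state selected for imaging can be chosen optically, as reviewed by Fallani \cite{fallani}.

In one dimension the outcome is \textit{large-spin bosonization}. Starting from Sutherland's solution \cite{sutherland}, Yang and You \cite{yangyou} showed that, at any repulsion, the ground-state energy tends to that of the Lieb-Liniger gas \cite{ll} as $N\to\infty$. The effect was observed in the breathing mode \cite{pagano}, and finite-$N$ corrections to the energy and to collective frequencies were studied in Refs.~\cite{guan,liuhu}.

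These results do not tell how the spin components are arranged in the bosonized state. Information on correlations has come from the strong-coupling limit \cite{decamp}, from numerical work at small $N$ \cite{matveeva,manmana}, and from the different, inverse-square model \cite{yamamoto}. Field theory predicts the long-distance exponents of the spin correlations, which approach their free-fermion values at large $N$ \cite{frahm,paramekanti}. To our knowledge, the spin-resolved correlation functions themselves have not been determined in the large-spin limit of the contact gas at finite coupling.

Here we extend the description of this limit from the energy to the complete spin-resolved statistics. The answer is independent of the coupling: \textit{each component is an ideal Fermi gas, and different components are independent}. This is not a perturbative statement, since the ratio of the interaction energy per atom to the Fermi energy diverges as $N^2$. The precise result is given in Section~\ref{sec:model}. Section~\ref{sec:tech} introduces a conserved operator which, unlike the Hamiltonian, is sensitive to the spin arrangement at leading order in $N$. It is used in Section~\ref{sec:spin} to determine the sequence of spins along the gas. Section~\ref{sec:space} converts this into a statement in real space, and Section~\ref{sec:further} lists what remains open.

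\section{SU($N$) mixtures in one dimension and their large-spin limit}
\label{sec:model}

We consider $N$ components with $N_s$ atoms each, on a ring of length $L$. We take closed shells, i.e., $N_s\ge3$ odd, and write $P=NN_s$. In units where $\hbar^2/2M=1$ ($M$ is the atomic mass) and the total density is one, we have $L=P$ and
\begin{equation}
\hat H=-\sum_{\alpha=1}^P\partial_{x_\alpha}^2+2c\sum_{\alpha<\beta}\delta(x_\alpha-x_\beta)\,.
\end{equation}
The coupling $c>0$ is the Lieb-Liniger parameter and is kept fixed. The Fermi momentum is $k_F=\pi/N$, so atoms of the same component are a distance of order $N$ apart.

A configuration is a list $X=(X^1,\dots,X^N)$, where $X^m$ is the set of the $N_s$ positions of component $m$. We multiply the wavefunction by the sign of $\prod\sin(\pi(x_\alpha-x_\beta)/L)$, the product running over pairs in the same component. This sign is periodic because $N_s$ is odd. The problem becomes that of the quadratic form
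\begin{equation}
Q(v_1,v_2)=\int\nabla v_1\cdot\nabla v_2\,dX+2c\sum_{\alpha<\beta}\int\delta(x_\alpha-x_\beta)\,v_1v_2\,dX\,,
\end{equation}
on $H^1$ functions of $X$ that vanish when two atoms of the same component meet.

By the Perron-Frobenius theorem the normalized ground state $\Psi$ is unique and positive. Hence it is invariant under translations and under permutations of the components. It overlaps the $c=0$ ground state, which is an SU($N$) singlet, so it is a singlet too. We write $\av{\cdot}_c$ for averages over $\Psi^2$.

The joint distribution of $q$ components is determined by the averages of
\begin{equation}
F(X)=\prod_{m=1}^q\ \prod_{z\in X^m}\bigl(1-u_m(z/N)\bigr)\,.
\end{equation}
This is the probability of detecting no atom when component $m$ is imaged with efficiency profile $u_m$. Given $D\ge1$, we call a function $u$ on $\mathbb R/N_s\mathbb Z$ \textit{admissible} if $0\le u\le1$, its Lipschitz constant is at most $D$, and it vanishes at distance larger than $D$ from the origin. For the ideal gas,
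\begin{equation}
\av{F}_0=\prod_{m=1}^q\det(1-u_m\Pi)\,,\qquad
\Pi(s,s')=\frac{\sin\pi(s-s')}{N_s\sin\bigl(\pi(s-s')/N_s\bigr)}\,.
\label{eq:ideal}
\end{equation}

\begin{theorem}\label{thm}
Fix $0<c<\infty$, $q\ge1$ and $D\ge1$. Then
\begin{equation}
\lim_{N\to\infty}\ \sup\ \bigl|\av{F}_c-\av{F}_0\bigr|=0\,,
\end{equation}
where the supremum is over all odd $N_s\ge3$ and all admissible $u_1,\dots,u_q$.
\end{theorem}

Because of the uniformity in $N_s$, the thermodynamic limit can be taken before, after or together with the large-spin limit. Whenever $N$ and $N_s$ both diverge, the sets $X^1/N,\dots,X^q/N$ converge in distribution to independent \textit{sine processes}, the determinantal point processes with kernel $\sin\pi(s-s')/\pi(s-s')$.

\begin{corollary}\label{cor}
Let $g_{mm'}(r)$ be the pair distribution function of components $m$ and $m'$, normalized to one for uncorrelated atoms. As $N,N_s\to\infty$, at any fixed $c>0$,
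\begin{equation}
g_{mm'}(\xi/k_F)\longrightarrow 1-\delta_{mm'}\,\frac{\sin^2\xi}{\xi^2}
\end{equation}
when integrated against continuous functions of $\xi$ with compact support.
\end{corollary}

The same-spin limit corresponds to the structure factor $\min(1,|k|/2k_F)$. The exchange hole thus survives bosonization with exactly its noninteracting shape.

In the following, $C$ denotes positive constants depending only on $c$, $q$ and $D$. All thresholds for $N$ are independent of $N_s$ and of the $u_m$, unless we state that $N_s$ is fixed.

\section{Techniques}
\label{sec:tech}

\subsection{A positive conserved operator}

Two configurations $X,Y$ \textit{interlace} if, for every $m$, the points of $X^m$ and $Y^m$ alternate around the ring. In that case let $\nu_m(t)=1$ if the last point of $X^m\cup Y^m$ before $t$ belongs to $X^m$, and $\nu_m(t)=0$ otherwise. The \textit{height}
\begin{equation}
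h(t)=\sum_{m=1}^N\nu_m(t)-\lfloor N/2\rfloor
\end{equation}
jumps up by one at each point of $X$ and down by one at each point of $Y$. We define the integral operator with kernel
\begin{equation}
K_c(X,Y)=\one[X,Y\text{ interlace}]\,\exp\Bigl(-\frac c2\int_0^Lh(t)^2\,dt\Bigr)\,.
\label{eq:K}
\end{equation}

For a single free component this is the transfer operator of the bead model \cite{boutillier}, whose commutation with the Laplacian on the ring is discussed by Metcalfe, O'Connell and Warren \cite{mow}. The weight coupling the components is a continuum analogue of the one in the coloured vertex models for LLT polynomials \cite{cgkm,abw}. The use of such kernels follows the idea of Baxter's $Q$-operator \cite{pg,hallnas}. We prove directly the property that we need.

\begin{lemma}\label{lem:K}
For $c\ge0$ one has $K_c\Psi=K_c^T\Psi=\Lambda_c\Psi$, with $\Lambda_c=\|K_c\|$.
\end{lemma}

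\begin{proof}
In a region where the cyclic order of the $2P$ points is fixed, $\ln K_c$ is affine. If $h$ jumps from $j$ to $j+1$ at $x_\alpha$, then $\partial_{x_\alpha}\ln K_c=c(j+\frac12)$. If it jumps from $j+1$ to $j$ at $y_\beta$, then $\partial_{y_\beta}\ln K_c=-c(j+\frac12)$. A closed path makes these two jumps equally often, so $(\Delta_X-\Delta_Y)K_c=0$ in each region.

Let $v_1,v_2$ be smooth and supported away from same-component collisions, and set $v=v_1(X)v_2(Y)$. We apply Green's formula to $\int K_c(\Delta_X-\Delta_Y)v$ in each region. There are three kinds of boundary terms.

(i) At $x_\alpha=x_\beta$, with different components, $K_c$ is continuous and $(\partial_{x_\beta}-\partial_{x_\alpha})K_c=cK_c$ for $x_\beta=x_\alpha+0$. This cusp contributes $2c\,\delta(x_\alpha-x_\beta)K_c$ to $\Delta_XK_c$. The same holds for two points of $Y$.

(ii) At $x_\alpha=y_\beta$, with different components, the boundary term is $\pm\int(K_c\,\partial v-v\,\partial K_c)$, where $\partial=\partial_{x_\alpha}+\partial_{y_\beta}$ is tangent to the boundary. Since $K_c$ is continuous, the two sides cancel.

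(iii) At $x_\alpha=y_\beta$, with the same component $m$, the boundary term has the same form but only one side contributes. The coincident pair does not affect $h$, so $K_c$ is independent of their common position. Thus $\partial K_c=0$, and $K_c\,\partial v$ is a total derivative. Its integral vanishes, because at either end of the range two points of $X^m$, or two points of $Y^m$, collide.

It follows that $Q(v_1,K_cv_2)=Q(K_c^Tv_1,v_2)$. Moreover, $K_c$ and $K_c^T$ map $L^2$ boundedly into the domain of $Q$. Indeed, differentiating $K_cv_2$ gives a bounded kernel acting on $v_2$, plus endpoint terms in which one argument of $v_2$ is set equal to an $x_\alpha$, and all these are bounded in $L^2$. Also, $K_cv_2$ vanishes when two points of $X^m$ meet, since a point of $Y^m$ must lie between them.

The identity therefore extends to the whole domain of $Q$, and $K_c\Psi$ and $K_c^T\Psi$ are ground states. By uniqueness they are multiples of $\Psi$, with the same factor $\Lambda_c=\av{\Psi,K_c\Psi}$. As $\Psi>0$, the Schur test gives $\|K_c\|=\Lambda_c$.
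\end{proof}

\subsection{Separating positions and spins}

We now write $X=(x,\sigma)$. Here $x$ lists all the positions and belongs to
\[
\Gamma_P=\{0<x_1<\dots<x_P<P\}\,,\qquad |\Gamma_P|=P^P/P!\le e^P\,,
\]
while $\sigma=(\sigma_1,\dots,\sigma_P)$ is the \textit{spin sequence}. Likewise $Y=(y,\tau)$. Let $n_x(t)$ be the number of $x_j\le t$. If $h(0)=a$, then $h=a+n_x-n_y$, and
\begin{equation}
K_c(x,\sigma;y,\tau)=\sum_{|a|\le N}B_a(x,y)\,S_{w,a}(\sigma,\tau)\,,\qquad
B_a=e^{-\frac c2\int(a+n_x-n_y)^2dt}\,.
\label{eq:split}
\end{equation}
The word $w$, made of $2P$ letters, records the order in which the points of $x$ and $y$ appear in $[0,P)$. The entry $S_{w,a}(\sigma,\tau)$ is one if the configurations interlace with $h(0)=a$, and zero otherwise. The coupling enters only through $B_a$, which does not involve the spins.

For an integer $R\ge1$, let $B_{a,R}=B_a\one[\sup|h|\le R]$, and let $z_P(a,R)$ be its norm on $L^2(\Gamma_P)$. For $|a|\le R$ we have $0<z_P\le e^P$. Restricting both $x$ and $y$ to have exactly $P$ points in $[0,P)$ gives $z_{P+P'}\ge z_Pz_{P'}$. By Fekete's lemma, $P^{-1}\ln z_P(a,R)$ converges to its supremum over $P$.

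Let $f$ be the supremum of these limits over $a$ and $R$. It is finite and depends only on $c$. We will not need its value, but only that
\begin{equation}
z_P(a,R)\le e^{fP}\quad\text{for all }P,a,R\,,
\label{eq:fup}
\end{equation}
and that for every $\varepsilon>0$ there are $a,R$ with
\begin{equation}
z_P(a,R)\ge e^{(f-\varepsilon)P}\quad\text{for all large }P\,.
\label{eq:flow}
\end{equation}

\subsection{The ideal gas}

\textit{Spectrum.} At $c=0$ the operator (\ref{eq:K}) is a tensor product over components. On one component, it maps the Slater determinant with momentum set $\mathcal S\subset(2\pi/L)\mathbb Z$ to $\det[\int_{x_j}^{x_{j+1}}e^{iky}dy]$, where the last interval wraps around the ring. The rows of this matrix add up to $L\delta_{k,0}$. Replacing one row by this sum and expanding, we recover the original determinant times an eigenvalue. The eigenvalue vanishes if $0\notin\mathcal S$, and otherwise has modulus $L\prod_{k\in\mathcal S\setminus\{0\}}|k|^{-1}$.

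The largest one, $\lambda$, belongs to the Fermi sea $\mathcal S_F$. Stirling's formula gives
\begin{equation}
\Lambda_0=\lambda^N\,,\qquad C^{-1}\le\lambda\,(eN/\pi)^{-N_s}\le C\,.
\label{eq:lambda}
\end{equation}
The product of Slater determinants labelled by $\mathbf S=(\mathcal S_1,\dots,\mathcal S_N)$ has an eigenvalue of modulus $\Lambda_0e^{-W(\mathbf S)}$, where
\begin{equation}
W(\mathbf S)=\sum_m\ \sum_{k\in\mathcal S_m\triangle\mathcal S_F}\bigl|\ln(|k|/k_F)\bigr|
\end{equation}
and $\triangle$ is the symmetric difference. These products form an orthonormal basis.

\medskip
\textit{An extensive observable.} We form $G=\lfloor N/q\rfloor$ disjoint groups of $q$ components, let $F_g$ be the function $F$ applied to group $g$, and set
\begin{equation}
V(X)=\frac1N\sum_{g=1}^G\int_0^LF_g(X-t)\,dt\,,\qquad V_0=\av{V}_0\,.
\end{equation}
Then $V$ is translation invariant, $0\le V\le P$, and $\av{V}_c=GN_s\av{F}_c$. Adding or removing an atom changes $V$ by at most $2D$. Moving an atom by a distance $d$ changes it by at most $C\min(1,d/N)$.

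\begin{lemma}\label{lem:free}
For every $\theta>0$ there is $\kappa_0>0$ such that, for large $N$,
\[
\bigl\|\one[\,|V-V_0|>\theta P\,]\,K_0\bigr\|\le e^{-\kappa_0P}\Lambda_0\,.
\]
\end{lemma}

\begin{proof}
Take $0<\eta<1$ and call $\mathbf S$ \textit{low} if $W(\mathbf S)\le\eta P$. The momenta satisfy $|k|/k_F=2|j|/N_s$ with integer $j$, and $N_s/2$ is a half-integer. For $s>1$, the midpoint rule for convex functions then gives
\[
\sum_{k\ne0}e^{-s|\ln(|k|/k_F)|}\le\frac{2N_s}{s-1}\,.
\]
With $s=1+\eta^{-1/2}$, the number of low states is at most
\[
e^{s\eta P}\sum_{\mathbf S}e^{-sW(\mathbf S)}\le e^{s\eta P+2P/(s-1)}\le e^{4\sqrt\eta P}\,.
\]
At most $8\sqrt\eta N_s$ momenta have $|\ln(|k|/k_F)|\le\sqrt\eta$, so a low state has $\sum_m|\mathcal S_m\triangle\mathcal S_F|\le9\sqrt\eta P$.

In the state $\mathbf S$ the atoms form a translation-invariant determinantal process. The average of $F_g$ is given by Eq.~(\ref{eq:ideal}) with $\Pi$ replaced by the projections on the sets $\mathcal S_m$. For operators $0\le A,A'\le1$ one has $|\det(1-A)-\det(1-A')|\le\|A-A'\|_1$. Each added or removed momentum changes $\sqrt u\,\Pi\sqrt u$ by at most $2D/N_s$ in trace norm. Hence the average of $V$ in a low state differs from $V_0$ by at most $18D\sqrt\eta P$, which is below $\theta P/2$ for small $\eta$.

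We now use a theorem of Pemantle and Peres \cite[Theorem 3.5]{pp}. For a determinantal process with Hermitian kernel and mean particle number $P$, a function that changes by at most one when a point is added or removed deviates from its mean by $r$ or more with probability at most $5\exp[-r^2/(16(r+2P))]$. Applied to $V/2D$, this shows that $|V-V_0|>\theta P$ has probability at most $5e^{-\kappa_1P}$ in every low state, where $\kappa_1>0$ depends only on $\theta$ and $D$.

Using the Hilbert-Schmidt norm on the low states and the operator norm on the others, the norm in the lemma is at most
\[
\Lambda_0\Bigl[\bigl(5e^{(4\sqrt\eta-\kappa_1)P}\bigr)^{1/2}+e^{-\eta P}\Bigr]\,.
\]
It remains to take $\eta$ small.
\end{proof}

\section{Spin sequences of interacting SU($N$) mixtures}
\label{sec:spin}

The strategy is as follows. The Gaussian weight in Eq.~(\ref{eq:K}) keeps the height of order one, so it only controls the order of points that are close to each other. Interlacing constrains points of the same component, which are typically a distance of order $N$ apart. The interaction should then change the weight of all spin sequences by nearly the same factor. We show that this factor is $e^{(f-1)P}$, by proving matching lower and upper bounds.

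\subsection{Lower bound on the leading eigenvalue}

\begin{proposition}\label{prop:low}
For every $\varepsilon>0$ and all large $N$,
\begin{equation}
\Lambda_c\ge\Lambda_0\,e^{(f-1-\varepsilon)P}\,.
\label{eq:low}
\end{equation}
\end{proposition}

\begin{proof}
Choose $a,R$ as in Eq.~(\ref{eq:flow}), with $\varepsilon/3$ in place of $\varepsilon$. Let $K^{(a)}$ be the term with index $a$ in Eq.~(\ref{eq:split}).

\textit{Fixed $N_s$.} Let $\Psi_0$ be the ideal-gas ground state. Under the probability density $\Psi_0(X)K_0(X,Y)\Psi_0(Y)/\Lambda_0$ the pairs $(X^m,Y^m)$ are independent. After division by $N$, their law does not depend on $N$. Therefore the $2N_s$ points of a pair are at mutual distances at least $N^{2/3}$ with probability $1-o(1)$, and this holds for all $N$ pairs with probability $e^{-o(N)}$.

We condition on this event. The pairs remain independent, and their law remains invariant under rotations and under $X^m\leftrightarrow Y^m$. Thus the $\nu_m(0)$ are fair coins, and $h(0)=a$ has probability of order $N^{-1/2}$. Furthermore, $n_x(t)$ and $n_y(t)$ have mean $t$ and are sums of $N$ independent variables bounded by $N_s$. By Hoeffding's inequality at integer $t$, and monotonicity, the bounds
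\[
|x_j-j|\le N^{3/5}+2\,,\qquad|y_j-j|\le N^{3/5}+2\qquad\text{for all }j
\]
fail with probability at most $4P\exp(-2N^{1/5}/N_s^2)$. The event $\mathcal G$ on which the separation, these bounds and $h(0)=a$ all hold therefore has unconditioned probability $e^{-o(N)}$.

Set $S^*(\sigma,\tau)=1$ if the two sequences occur together in some element of $\mathcal G$, and $S^*(\sigma,\tau)=0$ otherwise. The constant kernel on $\Gamma_P$ has norm $|\Gamma_P|\le e^P$, so
\begin{equation}
\Lambda_0e^{-o(N)}\le\int\Psi_0(X)\,S^*(\sigma,\tau)\,\Psi_0(Y)\,dX\,dY\le e^P\|S^*\|\,.
\label{eq:Sstar}
\end{equation}

On $\mathcal G$, for large $N$, points $x_i$ and $y_j$ of the same component have $|i-j|\ge2R$, and $x_i<y_j$ exactly when $i<j$. Now take any word $w$ with $h(0)=a$ and $|h|\le R$. If $x_i$ precedes $y_j$ in $w$, then $R\ge h(x_i+0)\ge a+i-j+1$, so $i-j<2R$. Similarly, if $y_j$ precedes $x_i$ then $j-i<2R$. Thus $w$ orders the points of each component in the same way as the element of $\mathcal G$, and $S_{w,a}\ge S^*$ entrywise.

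It follows that $K^{(a)}\ge B_{a,R}\otimes S^*$ as kernels. With Eqs.~(\ref{eq:flow}) and (\ref{eq:Sstar}) we obtain, for large $N$,
\begin{equation}
\Lambda_c\ge\|K^{(a)}\|\ge\Lambda_0\,e^{(f-1-2\varepsilon/3)P}\,.
\label{eq:fixed}
\end{equation}

\textit{Arbitrary $N_s$.} Fix a large odd integer $J$. Equation~(\ref{eq:fixed}) covers the finitely many values $N_s<3J$. Any larger odd $N_s$ is a sum of at most $N_s/J$ odd numbers $N_i\in[J,3J)$.

Let $K^A$ be the part of $K_c$ with $\{m:\nu_m(0)=1\}=A$. All sets $A$ of size $\lfloor N/2\rfloor+a$ give the same norm, so $\|K^A\|\ge2^{-N}\|K^{(a)}\|$. We cut the ring into arcs of lengths $NN_i$, and keep only configurations with $N_i$ atoms of each component in the $i$th arc. On these, $K^A$ is the tensor product of the kernels $K^A$ of the smaller rings. Hence, displaying the number of atoms per component as an argument,
\[
\Lambda_c\ge\prod_i2^{-N}\Lambda_0(N_i)\,e^{(f-1-2\varepsilon/3)NN_i}
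\ge\Lambda_0(N_s)\,e^{(f-1-2\varepsilon/3-C/J)P}\,,
\]
where the last step uses Eq.~(\ref{eq:lambda}). Taking $J>3C/\varepsilon$ completes the proof.
\end{proof}

In particular, Eqs.~(\ref{eq:lambda}) and (\ref{eq:low}) give $\Lambda_c\ge(N/C)^P$ for large $N$.

\subsection{Suppression of atypical sequences}

Let $\bar\sigma$ be the configuration with an atom of spin $\sigma_j$ at position $j$, for $j=1,\dots,P$.

\begin{proposition}\label{prop:spin}
For every $\theta>0$ there is $\kappa>0$ such that, for all large $N$, the event
\[
\mathcal B=\{\sigma:|V(\bar\sigma)-V_0|>\theta P\}
\]
has probability at most $e^{-\kappa P}$ in the interacting ground state.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:K},
\begin{equation}
\mathrm{Prob}(\mathcal B)^{1/2}=\|\one_{\mathcal B}\Psi\|\le\|\one_{\mathcal B}K_c\|/\Lambda_c\,.
\label{eq:start}
\end{equation}
Let $\kappa_0$ be the constant of Lemma~\ref{lem:free} for $\theta/2$. We choose in turn a small $\varepsilon$, a large $b$, a large $\ell$ and finally $N$, and we split the kernel as $K_c=K_{\rm I}+K_{\rm II}+K_{\rm III}$.

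\medskip
\textit{Large heights.} The $2P$ points divide $[0,P)$ into $2P+1$ gaps. Call a gap \textit{high} if $|h|>b$ on it, and let $K_{\rm I}$ be the part of $K_c$ with more than $\varepsilon P$ high gaps.

For fixed $a$ and $w$ we use the lengths $g_i$ of the first $2P$ gaps, with heights $h_i$, as integration variables. Since $\sum g_i\le P$,
\[
\int B_a^2\,dx\,dy\le e^P\prod_i\int_0^\infty e^{-(1+ch_i^2)g_i}dg_i\le e^P(1+cb^2)^{1-\varepsilon P}\,.
\]
There are at most $(2N+1)4^PN^{2P}$ choices of $(a,w,\sigma,\tau)$, and $\Lambda_c\ge(N/C)^P$. For $b$ large, depending on $\varepsilon$ and $c$, the Hilbert-Schmidt bound therefore gives $\|K_{\rm I}\|\le e^{-P}\Lambda_c$.

\medskip
\textit{Close points of the same component.} Take an integer $\ell\ge b/\varepsilon$ with $\ln(e^2\ell)\le\varepsilon\ell$. We cut $w$ into \textit{cells} of $2\ell$ consecutive letters, the last one possibly shorter. A cell is \textit{crowded} if two of its letters belong to the same component. Let $K_{\rm II}$ be the part of $K_c-K_{\rm I}$ with more than $\varepsilon P/\ell$ crowded cells.

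A fraction at most $2\ell^2/N$ of the spin assignments of a cell make it crowded. Summing over the choice of the crowded cells, the Hilbert-Schmidt bound gives
\[
\|K_{\rm II}\|^2\le e^{2P}\,2^P\,N^{2P}\,(2\ell^2/N)^{\varepsilon P/\ell}\,.
\]
Thus $\|K_{\rm II}\|\le e^{-P}\Lambda_c$ for large $N$.

\medskip
\textit{Comparison with the ideal gas.} The remainder is $K_{\rm III}=\sum_aB_{a,N}\,S'_{w,a}$, where $S'_{w,a}$ is $S_{w,a}$ with the entries assigned to $K_{\rm I}$ and $K_{\rm II}$ set to zero. By Eq.~(\ref{eq:fup}),
\begin{equation}
\|\one_{\mathcal B}K_{\rm III}\|\le(2N+1)\,e^{fP}\max_{w,a}\|\one_{\mathcal B}S'_{w,a}\|\,.
\label{eq:K3}
\end{equation}

Fix $w,a$ with at most $\varepsilon P$ high gaps. Suppose that cell $i$ has $2\ell_i$ letters, of which $\ell_i+d_i$ are $x$'s. The height changes by $2d_i$ across the cell. The steps that stay within $[-b,b]$ contribute a net change of at most $2b$ per cell, and at most $2\varepsilon P$ steps in total are adjacent to a high gap. For $P\ge\ell$ this gives
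\begin{equation}
\sum_i2|d_i|\le2b(P/\ell+1)+2\varepsilon P\le6\varepsilon P\,.
\label{eq:imbalance}
\end{equation}

We divide $[0,P)$ into consecutive intervals of lengths $\ell_i$. Let $\Omega\subset\Gamma_P$ consist of the configurations with $\ell_i+d_i$ points in the $i$th interval, and $\Omega'\subset\Gamma_P$ of those with $\ell_i-d_i$. We use the inequalities $(l+d)!\,(l-d)!\le4^{|d|}(l!)^2$ and $l!\le e\sqrt l\,(l/e)^l$. With Eq.~(\ref{eq:imbalance}) they give
\begin{equation}
|\Omega|\,|\Omega'|=\prod_i\frac{\ell_i^{2\ell_i}}{(\ell_i+d_i)!\,(\ell_i-d_i)!}\ge e^{(2-C\varepsilon)P}\,.
\label{eq:volume}
\end{equation}

Two further facts are needed. First, suppose $S'_{w,a}(\sigma,\tau)=1$ and draw $(x,y)$ uniformly from $\Omega\times\Omega'$. The configurations $(x,\sigma)$ and $(y,\tau)$ interlace whenever the order of the points agrees with $w$ in every crowded cell. The orders in different cells are independent and uniform, with at most $4^\ell$ possibilities each. Interlacing therefore has probability at least $4^{-\varepsilon P}$.

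Second, the $j$th letter $x$ of $w$ is letter number $2j+a-h$, where $h$ is the height of the following gap. So for $x\in\Omega$ all but $\varepsilon P$ of the atoms satisfy $|x_j-j-a/2|\le\ell+b$. By translation invariance of $V$,
\[
|V(x,\sigma)-V(\bar\sigma)|\le C\bigl(\varepsilon+(\ell+b)/N\bigr)P\le\theta P/2
\]
for small $\varepsilon$ and large $N$. Hence $\Omega\times\mathcal B$ is contained in $\{|V-V_0|>\theta P/2\}$.

For nonnegative unit vectors $\xi,\xi'$ on spin sequences, these two facts and Lemma~\ref{lem:free} yield
\begin{align*}
4^{-\varepsilon P}|\Omega||\Omega'|\,\av{\xi,\one_{\mathcal B}S'_{w,a}\xi'}
&\le\av{\one_\Omega\otimes\one_{\mathcal B}\xi,\ K_0(\one_{\Omega'}\otimes\xi')}\\
&\le(|\Omega||\Omega'|)^{1/2}\,e^{-\kappa_0P}\Lambda_0\,.
\end{align*}
Nonnegative vectors suffice to compute the norm of a nonnegative matrix, so Eq.~(\ref{eq:volume}) gives $\|\one_{\mathcal B}S'_{w,a}\|\le e^{(-1+C\varepsilon-\kappa_0)P}\Lambda_0$.

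We insert this in Eq.~(\ref{eq:K3}) and divide by the lower bound (\ref{eq:low}). The constant $f$ cancels, and Eq.~(\ref{eq:start}) becomes
\[
\mathrm{Prob}(\mathcal B)^{1/2}\le2e^{-P}+(2N+1)\,e^{(C\varepsilon-\kappa_0)P}\,.
\]
Choosing $C\varepsilon<\kappa_0/2$ proves the claim.
\end{proof}

The proposition says more than Theorem~\ref{thm} requires. The ideal-gas statistics are already displayed by the spin sequence of a single snapshot, except with a probability that is exponentially small in the number of atoms.

\section{From spin sequences to real space}
\label{sec:space}

\subsection{Uniformity of the total density}

We use two standard properties of the Lieb-Liniger gas \cite{ll,robinson}. The ground-state energy per length at density $\rho$ has a thermodynamic limit $e(\rho)$, which is the same for Dirichlet and Neumann boundary conditions. The function $e$ is convex, analytic for $\rho>0$ and not affine, hence strictly convex.

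\begin{lemma}\label{lem:density}
Fix $\delta$ with $1/\delta$ a positive integer, and let $k$ be the total number of atoms in an arc of length $l=\delta N$. Then $\av{(k/l-1)^2}_c\to0$ as $N\to\infty$, uniformly in $N_s$.
\end{lemma}

\begin{proof}
As a trial state, we put one atom of each component in each of $N_s$ disjoint arcs of length $N$, in the bosonic Dirichlet ground state of the arc. This gives $\av{\hat H}\le L\,(e(1)+o(1))$.

Let $\mathcal E(k,l)$ be the Neumann ground-state energy of $k$ bosons on a length $l$. It is also the lowest energy without any symmetry constraint. Neumann bracketing and translation invariance give $\av{\hat H}\ge(L/l)\av{\mathcal E(k,l)}_c$. With $\rho=k/l$ and $\av{\rho}_c=1$, we obtain
\begin{equation}
\bigl\langle\mathcal E(k,l)/l-e(1)-e'(1)(\rho-1)\bigr\rangle_c\le o(1)\,.
\label{eq:bracket}
\end{equation}

For $k\ge4l$, divide the arc into $\lfloor k/2\rfloor$ equal boxes, of length $s\le1$. Any distribution of the atoms contains at least $k/4$ disjoint pairs sharing a box. By scaling and concavity in $c$, each pair costs at least $\mathcal E(2,1)/s$. Thus $\mathcal E(k,l)/l\ge\rho^2/C$, and the quantity averaged in Eq.~(\ref{eq:bracket}) exceeds $\rho^2/2C$ when $\rho$ is larger than a constant $\rho_0$.

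For $\rho\le\rho_0$, monotonicity in $k$ implies that this quantity converges uniformly to $e(\rho)-e(1)-e'(1)(\rho-1)$, which is positive except at $\rho=1$. Equation~(\ref{eq:bracket}) then forces $\rho\to1$ in mean square.
\end{proof}

\subsection{Spin-resolved correlations}

\begin{proof}[Proof of Theorem~\ref{thm}]
Write $V(X)=\int_0^L\Phi(t)\,dt$ with $\Phi(t)=N^{-1}\sum_gF_g(X-t)$, and define $\bar\Phi$ in the same way from $\bar\sigma$. Both functions take values in $[0,1]$, and $\bar\Phi$ has Lipschitz constant at most $C/N$. We extend the counting function by $n_x(t+L)=n_x(t)+P$ and set
\[
d(t)=N^{-1}\sup_{|r|\le2DN}|n_x(t+r)-n_x(t)-r|\,.
\]
Lemma~\ref{lem:density} and the monotonicity of $n_x$ give $\av{d(t)}_c\to0$.

If $d(t)\le1/2$, only the atoms within $2DN$ of $t$ contribute to $\Phi(t)$ or to $\bar\Phi(n_x(t))$. There are at most $CN$ of them, and for each one $x_j-t$ and $j-n_x(t)$ differ by at most $Nd(t)$. Therefore
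\[
|\Phi(t)-\bar\Phi(n_x(t))|\le C\,d(t)\,,
\]
a bound that is trivial when $d(t)>1/2$.

Next we divide the ring into arcs of length $l=\delta N$. An arc with $k$ atoms is mapped by $n_x$ to a range of length $k$. The integral of $\bar\Phi(n_x(t))$ over the arc and the integral of $\bar\Phi$ over this range differ by at most $|k-l|+Ck(k+l)/N$. Summing over the arcs and using Lemma~\ref{lem:density},
\[
\bigl\langle|V(X)-V(\bar\sigma)|\bigr\rangle_c\le(C\delta+o(1))P\,.
\]
Since $\delta$ is arbitrary, and so is $\theta$ in Proposition~\ref{prop:spin}, we find $\av{V}_c-V_0=o(P)$ uniformly. Finally,
\[
\av{F}_c-\av{F}_0=\frac{\av{V}_c-V_0}{GN_s}\,,\qquad GN_s\ge\frac P{2q}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Given the convergence in distribution, it is enough to show that $Z^2$ is uniformly integrable, where $Z$ counts the atoms of one component in an arc of length $DN$, with $D$ an integer.

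At fixed positions the spin state is a singlet. The reduced state of $r$ given atoms is therefore a multiple of the identity on their symmetric subspace. They all have spin $m$ with probability at most $\binom{N+r-1}{r}^{-1}\le r!/N^r$. If the arc contains $k$ atoms in total, the conditional average of $Z(Z-1)\cdots(Z-r+1)$ is thus at most $r!\,(k/N)^r$.

On the event $k\le2DN$, this bounds the third moment of $Z$. The contribution of the complementary event to $\av{Z^2}_c$ tends to zero, because $k/N\to D$ in mean square by Lemma~\ref{lem:density}.
\end{proof}

\section{Further directions}
\label{sec:further}

The large-spin ground state has the energy of a Bose gas and, on the scale $1/k_F$, the spin-resolved statistics of $N$ ideal Fermi gases. An image of a single component, of the kind described in Ref.~\cite{fallani}, should therefore become insensitive to the interaction strength as $N$ grows, even though the equation of state does not.

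Three limitations should be stated. First, the proof gives no rate of convergence, so it does not say how close the limit is for $N=6$ or $N=10$. Second, it concerns a uniform, balanced gas at zero temperature, and the commutation of $K_c$ with the Hamiltonian is lost in a trap. Third, it controls observables that are diagonal in position and spin, and does not determine the momentum distribution measured in Ref.~\cite{pagano}. Lemma~\ref{lem:K}, on the other hand, is exact for every $N$. It represents the ground state as the leading eigenvector of a classical two-dimensional model with positive local weights, and this may be a useful starting point for the finite-$N$ corrections and for off-diagonal correlations.

\begin{thebibliography}{99}
\bibitem{fallani} L. Fallani, \textit{Multicomponent spin mixtures of two-electron fermions}, arXiv:2308.06591 (2023).
\bibitem{sutherland} B. Sutherland, Phys. Rev. Lett. \textbf{20}, 98 (1968).
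\bibitem{yangyou} C. N. Yang and Y.-Z. You, Chin. Phys. Lett. \textbf{28}, 020503 (2011).
\bibitem{ll} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963); E. H. Lieb, \textit{ibid.} \textbf{130}, 1616 (1963).
\bibitem{pagano} G. Pagano \textit{et al.}, Nature Phys. \textbf{10}, 198 (2014).
\bibitem{guan} X.-W. Guan, Z.-Q. Ma and B. Wilson, Phys. Rev. A \textbf{85}, 033633 (2012).
\bibitem{liuhu} X.-J. Liu and H. Hu, Ann. Phys. \textbf{350}, 84 (2014).
\bibitem{decamp} J. Decamp \textit{et al.}, Phys. Rev. A \textbf{94}, 053614 (2016).
\bibitem{matveeva} N. Matveeva and G. E. Astrakharchik, New J. Phys. \textbf{18}, 065009 (2016).
\bibitem{manmana} S. R. Manmana, K. R. A. Hazzard, G. Chen, A. E. Feiguin and A. M. Rey, Phys. Rev. A \textbf{84}, 043601 (2011).
\bibitem{yamamoto} T. Yamamoto, Y. Saiga, M. Arikawa and Y. Kuramoto, Phys. Rev. Lett. \textbf{84}, 1308 (2000).
\bibitem{frahm} H. Frahm and A. Schadschneider, J. Phys. A \textbf{26}, 1463 (1993).
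\bibitem{paramekanti} A. Paramekanti and J. B. Marston, J. Phys.: Condens. Matter \textbf{19}, 125215 (2007).
\bibitem{boutillier} C. Boutillier, Ann. Probab. \textbf{37}, 107 (2009).
\bibitem{mow} A. P. Metcalfe, N. O'Connell and J. Warren, \textit{Interlaced processes on the circle}, arXiv:0804.3142.
\bibitem{cgkm} S. Corteel, A. Gitlin, D. Keating and J. Meza, \textit{A vertex model for LLT polynomials}, Int. Math. Res. Not. (2022).
\bibitem{abw} A. Aggarwal, A. Borodin and M. Wheeler, \textit{Colored fermionic vertex models and symmetric functions}, arXiv:2101.01605; \textit{Coloured corner processes from asymptotics of LLT polynomials}, arXiv:2309.05970.
\bibitem{pg} V. Pasquier and M. Gaudin, J. Phys. A \textbf{25}, 5243 (1992).
\bibitem{hallnas} M. Halln\"as, \textit{Baxter $Q$-operator for the hyperbolic Calogero--Moser system}, arXiv:2311.03946.
\bibitem{pp} R. Pemantle and Y. Peres, Combin. Probab. Comput. \textbf{23}, 140 (2014); arXiv:1108.0687.
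\bibitem{robinson} D. W. Robinson, \textit{The Thermodynamic Pressure in Quantum Statistical Mechanics}, Lecture Notes in Physics \textbf{9} (Springer, 1971).
\end{thebibliography}

\end{document}
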